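# On Puig's reduction of Alperin's Conjecture to the almost simple groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** In [12, Ch. 14] Puig attaches to every block an inverse limit of Grothendieck groups of local subquotients. In [13] he reduces to the almost simple groups the question of whether this limit recovers the Grothendieck group of the block. His proof uses source algebras and Chapters 15 and 16 of [12].

We prove that theorem, exactly as stated, by a short computation with $3\times3$ matrices. The proof is short because *the hypothesis of the theorem is false for every prime*. We therefore also correct the question, and prove a reduction theorem for the corrected form.

**1.2.** Fix an algebraically closed field $k$ of characteristic $p$, and a complete discrete valuation ring $\mathcal O$ of characteristic zero with residue field $k$. Let $b$ be a block of a $k^*$-group $\hat G$ with finite $k^*$-quotient $G$. Write $\mathcal G_k(\hat G,b)$ for the Grothendieck group of $b$ with coefficients in $\mathcal O$, and $\mathcal F$ for its Frobenius category. The question concerns the limit recalled in 2.2.

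**(Q)** *The $\mathcal O\,\mathrm{Out}_{k^*}(\hat G)_b$-modules $\mathcal G_k(\hat G,b)$ and $\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}}_{\mathcal F^{\rm nc}})$ are isomorphic.*

Call a block $(c,\hat H)$ *almost simple* if it covers a block of positive defect of a normal $k^*$-subgroup $\hat S$, where $S$ is nonabelian simple and $C_H(S)=1$.

**Theorem 1.3** ([13, Theorem 1.6]). *Suppose that, for every almost simple block with $H/S$ a cyclic $p'$-group, $\mathrm{Out}(S)$ is solvable and* (Q) *holds. Then* (Q) *holds for every block.*

We deduce it from the following result.

**Theorem 1.4.** *Let $q\ge13$ be a power of $p$, and let $\mathcal F$ be the Frobenius category of the principal block of $H=PGL_3(q)$. Then the rank of $\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}}_{\mathcal F^{\rm nc}})$ exceeds the number of simple $kH$-modules.*

**1.5.** Thus (Q) is false, and Theorem 1.3 holds vacuously. This does not contradict Alperin's Conjecture. It contradicts the formula expressing the rank of the limit as an alternating sum ([12, Corollary 14.32], restated in [14, 1.5.2]), which was the link between (Q) and that conjecture. We explain the discrepancy in 3.6.

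**1.6.** To restore the link, we replace the limit by the weights. Let $\mathrm{Sim}(b)$ be the set of simple modules in $b$, and $\mathrm{Wt}(b)$ the set of conjugacy classes of weights of $b$.

**(W)** *The permutation $\mathcal O\,\mathrm{Out}_{k^*}(\hat G)_b$-modules $\mathcal O\,\mathrm{Sim}(b)$ and $\mathcal O\,\mathrm{Wt}(b)$ are isomorphic.*

**Theorem 1.7.** *Suppose that, for every almost simple block with $H/S$ a $p'$-group, $\mathrm{Out}(S)$ is solvable and* (W) *holds. Then* (W) *holds for every block $(b,\hat G)$. Only the groups $S$ involved in $G$ are needed.*

Here we must allow noncyclic quotients $H/S$. We have not proved that cyclic ones suffice for (W); see 5.4. Theorem 1.3 does not depend on Theorem 1.7: its proof consists of 2.1, 2.2 and 3.1–3.5.

**1.8.** The work closest to Theorem 1.7 is [15], where Puig treats (W) over the fraction field of $\mathcal O$, with cyclic quotients, building on [12] and [13]. Navarro and Tiep [9] and Späth [16] reduce Alperin's Conjecture to inductive conditions on bijections; see also [8]. A proof of the numerical conjecture is announced in [10]. We use none of these reductions, nor [10].

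Several ideas below are borrowed. Sorting by $p'$-elements and their fixed subposets appears in [17], and the cohomological reading of the alternating sum in [6]. Sorting weights by their intersection with a normal subgroup comes from [9] and [16]. The constructions in 4.2 are Dade's [4]. Isolating a generator of a cyclic quotient, and using tensor induction for permuted factors, both occur in [13, §4]. We know of no earlier record of Theorem 1.4.

## 2. Notation and quoted results

**2.1.** Dropping the hat denotes the $k^*$-quotient, which is always finite. Automorphisms of a $k^*$-group are trivial on $k^*$. We identify $k^*$ with its Teichmüller lift in $\mathcal O^*$, and $p$-subgroups of $G$ with their unique lifts to $\hat G$. Modules are finite-dimensional and taken up to isomorphism.

By Brauer's theorem, the irreducible Brauer characters form a basis of the $\mathcal O$-valued class functions $f$ on the elements of $\hat G$ lying over $p'$-elements, subject to $f(\lambda x)=\lambda f(x)$ for $\lambda\in k^*$. We identify $\mathcal G_k(\hat G)$ with this module of functions.

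**2.2.** We recall the definition in [13, 2.10–2.12]. A Brauer pair $(Q,f)$ is *nilcentralized* if $f$ is a nilpotent block of $C_{\hat G}(Q)$. The action of its normalizer on the simple quotient of $k_*C_{\hat G}(Q)f$ then defines a $k^*$-extension of $N_G(Q,f)/C_G(Q)$.

For a chain $\mathfrak q$ of such pairs, with top $(Q,f)$, this extension restricts to an extension $\hat{\mathcal F}(\mathfrak q)$ of the stabilizer $\mathcal F(\mathfrak q)$ of the chain. Conjugation acts by transport of structure. The natural maps from $\mathcal F(\mathfrak q)$ to the groups of the subchains are lifted functorially; we shall not need to know how. Then
$$\mathcal G_k(\mathcal F,\widehat{\mathfrak{aut}}_{\mathcal F^{\rm nc}})=\varprojlim_{\mathfrak q}\ \mathcal G_k\big(\hat{\mathcal F}(\mathfrak q)\big).$$

For the principal block, $f$ is always principal. It is nilpotent exactly when $C_G(Q)$ is $p$-nilpotent.

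**2.3.** A *weight* is a pair $(Q,\psi)$, with $Q$ a $p$-subgroup and $\psi$ a simple projective module for $N_{\hat G}(Q)/Q$. It belongs to a central idempotent $e$ if $\mathrm{Br}_Q(e)\psi\ne0$. If (W) holds for all blocks in $e$, it holds for $e$, by induction from the stabilizers of these blocks.

By [3], the Brauer construction $W\mapsto W(Q)$ matches the indecomposable trivial source modules of vertex $Q$ with the indecomposable projective modules of $N_{\hat G}(Q)/Q$. It is compatible with $\mathrm{Br}_Q$, and the vertices of $W$ are the maximal $Q$ with $W(Q)\neq0$. We thus regard $\mathrm{Wt}(e)$ as a set of indecomposable modules.

We use the following standard facts [1], [5], [7].

- **2.3.1.** For a weight $(Q,\psi)$, its block has a defect group $D$ with $C_D(Q)\le Q\le D$.
- **2.3.2.** A defect group meets a normal subgroup in a defect group of a covered block.
- **2.3.3.** The simple modules, and the weights, of a central product over $k^*$ are the tensor products of those of the factors.
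- **2.3.4.** If $b$ covers a block $c$ of a normal subgroup, induction from the stabilizer $\hat G_c$ gives bijections $\mathrm{Sim}(bc)\to\mathrm{Sim}(b)$ and $\mathrm{Wt}(bc)\to\mathrm{Wt}(b)$.

**2.4.** Let $L$ be a monomial $\mathcal OA$-module, for a finite group $A$, whose monomial characters take values in $k^*$. Let $U$ be a $p$-subgroup of $A$ and $\beta$ a $p'$-element normalizing $U$. The *species* of $L$ at $(U,\beta)$ is the sum of the eigenvalues of $\beta$ on the lines stable under both $U$ and $\beta$. By Conlon's theorem [2, §5.5], two such modules are isomorphic if and only if all their species agree.

**2.5.** We also use Dade's splitting theorem, in the form proved in [11]. Let a $p$-group $Q$ act on a matrix algebra $B$ over $k$, stabilizing a basis, with $B(Q)\neq0$. Then $B(Q)$ is a matrix algebra, and the action lifts uniquely to a homomorphism $Q\to B^*$. There is a homomorphism
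$$\varphi:N_{B^*}(Q)\longrightarrow B(Q)^*$$
extending $\mathrm{Br}_Q$ on $(B^Q)^*$, such that $u$ and $\varphi(u)$ induce the same automorphism of $B(Q)$.

## 3. The question (Q) for $PGL_3(q)$

**3.1.** Put $E=\mathbb F_q^3$, and regard the $p$-subgroups of $H$ as unipotent subgroups of $GL(E)$. For a line $\ell$, a plane $\pi$, or a flag $\ell\subset\pi$, write $U_\ell$, $U_\pi$, $U_{\ell\pi}$ for the unipotent radical of its stabilizer. We call these groups the *radicals*. The centres of the groups $U_{\ell\pi}$ are the *root subgroups*.

Let $\mathcal N$ be the poset of nilcentralized $p$-subgroups. We claim that *$\mathcal N$ consists of the $p$-subgroups lying in no root subgroup, and their centralizers are $p$-groups*.

If $Q$ lies in a root subgroup, then in a suitable basis $C_H(Q)$ contains the upper unitriangular group and the matrices $\mathrm{diag}(1,\mu,1)$. So it is not $p$-nilpotent. Conversely, suppose that a nontrivial $p'$-element centralizes $Q\neq1$. A lift of this element also centralizes $Q$, so it has a repeated eigenvalue. Hence $Q$ lies in a subgroup $GL_2(q)$, and therefore in a root subgroup. This proves the claim.

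For $Q\in\mathcal N$, the subspaces $E^Q$ and $[E,Q]$ are consequently the same line, or the same plane, or a line and a plane containing it. The corresponding radical $\bar Q$ is the smallest radical containing $Q$. Thus $Q\mapsto\bar Q$ preserves inclusion and commutes with conjugation.

**3.2.** Since the centralizers are $p$-groups, the simple algebras in 2.2 all equal $k$. So $\hat{\mathcal F}(\mathfrak q)=k^*\times\mathcal F(\mathfrak q)$, and its Grothendieck group consists of the class functions on the $p'$-elements of $N_H(\mathfrak q)$. Each map in the inverse system is a conjugation, composed with a restriction and with multiplication by a linear character.

A compatible family is determined by its members at the one-term chains, and its compatibility can be tested on two-term chains. Hence the limit consists of the $H$-invariant functions $f(Q,s)$, for $Q\in\mathcal N$ and $s$ a $p'$-element of $N_H(Q)$, such that
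$$f(R,s)=\lambda_{Q,R}(s)\,f(Q,s)\qquad\text{whenever }Q\le R\text{ and }s\text{ normalizes both}.\tag{3.2.1}$$
Here $\lambda_{Q,R}$ is a linear character of $N_H(Q)\cap N_H(R)$. By functoriality, these characters are permuted by $H$ and satisfy $\lambda_{Q,R}\lambda_{R,R'}=\lambda_{Q,R'}$.

An invariant solution of (3.2.1) on the radicals extends to $\mathcal N$ by
$$f(Q,s)=\lambda_{Q,\bar Q}(s)^{-1}f(\bar Q,s).$$
So we may construct solutions separately for each $p'$-class of $H$, using only the radicals normalized by a representative $s$. The solutions must be invariant under $C_H(s)$.

**3.3.** Let $n_i$ be the number of $p'$-classes whose lifts have exactly $i$ eigenvalues in $\mathbb F_q$, counted with multiplicity. The number of simple $kH$-modules is $n_3+n_1+n_0$.

*Each class counted by $n_1$ gives two independent solutions.* Indeed, $s$ stabilizes exactly one line $\ell$ and one plane $\pi$, and $\ell\not\subset\pi$. It normalizes only the radicals $U_\ell$ and $U_\pi$. These are incomparable and both are fixed by $C_H(s)$, so the two values can be chosen freely.

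*All but at most $q$ of the classes counted by $n_3$ give a nonzero solution.* Discard the classes of the elements $\mathrm{diag}(1,1,\mu)$ and, if there is a cube root of unity $\omega\ne1$ in $\mathbb F_q$, the class of $\mathrm{diag}(1,\omega,\omega^2)$. In each remaining class take $s$ diagonal. Then $C_H(s)$ is the diagonal torus $T$.

The radicals normalized by $s$ are those of the three coordinate lines, the three coordinate planes and the six coordinate flags. They are all fixed by $T$, and under inclusion they form a single cycle of length twelve. Fix a coordinate flag $\ell\subset\pi$, and let $\lambda$ be the restriction to $T$ of $\lambda_{U_\ell,U_{\ell\pi}}/\lambda_{U_\pi,U_{\ell\pi}}$. Going once around the cycle, in a suitable direction, equations (3.2.1) multiply the initial value by
$$\lambda\Big(\prod_{w\in S_3}(s^w)^{\mathrm{sgn}(w)}\Big)=\lambda(1)=1.$$
The product is trivial because each eigenvalue occurs in each diagonal position once with each sign. So a nonzero solution exists.

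The limit therefore has rank at least $n_3-q+2n_1$.

**3.4. Proof of Theorem 1.4.** Scaling the rational eigenvalue to $1$ identifies the classes counted by $n_1$ with the monic irreducible quadratics. So $n_1=q(q-1)/2$.

The classes counted by $n_0$ are the Frobenius orbits on the $q^2+q$ nontrivial elements of $\mathbb F_{q^3}^*/\mathbb F_q^*$. At most two of these elements are fixed, so $n_0\le(q^2+q+4)/3$. For $q\ge13$ we get
$$(n_3-q+2n_1)-(n_3+n_1+n_0)\ \ge\ \frac{q^2-11q-8}{6}\ >\ 0.\qquad∎$$

**3.5. Proof of Theorem 1.3.** Choose a power $q\ge13$ of $p$. Take the principal block of $\hat H=k^*\times PGL_3(q)$, with $S=PSL_3(q)$. This block is almost simple, and $H/S$ is cyclic of order $\gcd(3,q-1)$, which is prime to $p$. By Theorem 1.4, the two modules in (Q) have different ranks. So the hypothesis of Theorem 1.3 is not satisfied, and the implication holds. ∎

**3.6.** The discrepancy is already visible for $H=SL_3(5)$ and $p=5$, with all $\lambda_{Q,R}$ trivial. The limit is then the kernel of the difference of restrictions
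$$\mathcal G_k(GL_2(5))\oplus\mathcal G_k(GL_2(5))\longrightarrow\mathcal G_k(T).$$
The Euler characteristic is $20+20-16=24$. This is the number of simple modules in the principal block, as Alperin's Conjecture predicts.

However, the image is spanned by the invariants of two reflections, and has rank $10+10-5=15$. It misses the alternating function on the orbit of $\mathrm{diag}(1,2,3)$. So the kernel has rank $25$. The rank formula cited in 1.5 overlooks this cohomology in degree one.

## 4. Normal sub-blocks

**4.1.** We turn to (W). Let $c$ be a block of $\hat N$ and put $B=k_*\hat Nc$. Let $\Omega$ be the quotient of $\mathrm{Aut}(\hat N)_c$ by the subgroup of automorphisms that are inner on $B$.

Suppose that $\gamma\in\mathrm{Aut}(\hat N)_c$ fixes an indecomposable $B$-module $V$. Let $\mathcal T_V(\gamma)$ be the set of linear bijections $T$ of $V$ with $T(av)=\gamma(a)T(v)$, taken modulo $1+J(\mathrm{End}_B V)$. The group $k^*$ acts regularly on this set.

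Let $V_0$ be a second such module. Composing $\gamma$ with conjugation by $u\in B^*$ multiplies both $\mathcal T_V(\gamma)$ and $\mathcal T_{V_0}(\gamma)$ by $u$. The element $u$ is determined up to a central unit, which acts on both sets by the same scalar because $Z(B)$ is local. Hence the set of formal ratios
$$\mathcal T_{V/V_0}(\alpha)=\mathcal T_V(\gamma)/\mathcal T_{V_0}(\gamma)$$
depends only on the image $\alpha$ of $\gamma$ in $\Omega$.

The elements of $C_\Omega(\alpha)$ fixing $V$ and $V_0$ act on this set by conjugation. They do so through a linear character $\chi_V$, and $\chi_V(\alpha)=1$.

A *test* is a triple $(\alpha,U,\beta)$ in $\Omega$, where $U$ is a $p$-subgroup, $\beta$ is a $p'$-element normalizing $U$, and $\alpha$ is a $p'$-element centralizing both. Put $K=\langle\alpha,U,\beta\rangle$. We call $c$ *balanced* if every test satisfies
$$\sum_{V\in\mathrm{Sim}(c)^K}\chi_V(\beta)=\sum_{V\in\mathrm{Wt}(c)^K}\chi_V(\beta)\qquad\text{in }\mathcal O.\tag{4.1.1}$$
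Here $V_0$ is any member of either index set; if both are empty there is no condition. Changing $V_0$ multiplies both sides by the same unit.

**4.2.** Now let $\hat N$ be normal in $\hat G$, let $c$ be $G$-stable, and let $e$ be a central idempotent of $k_*\hat Gc$. Let $A$ be a group of automorphisms of $\hat G$ that contains the inner ones and stabilizes $\hat N$, $c$ and $e$. For $X=\mathrm{Sim}(c)$ or $X=\mathrm{Wt}(c)$, let $X^\uparrow$ be the set of indecomposable summands of the modules $e\,\mathrm{Ind}_{\hat N}^{\hat G}V$, with $V\in X$.

Let $\hat G_1$ be the kernel of $\hat G\to\Omega$, and let $\mathcal C$ be the centralizer of $B$ in $k_*\hat Gc$. The algebra $\mathcal C$ is graded by $G/N$, and its identity component $Z(B)$ is local. Its homogeneous units are the elements $zu^{-1}$, where $z\in\hat G_1$ and $u\in B^*$ act alike on $B$. Modulo $1+J(Z(B))$, they form a $k^*$-extension $\hat C$ of $G_1/N$.

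The homogeneous nonunits span a nilpotent ideal of $\mathcal C$, with quotient $k_*\hat C$. Let $\bar e$ be the image of $e$ in this quotient, and let $\Xi$ be the set of simple $k_*\hat C\bar e$-modules.

**Lemma 4.3.** *There is a monomial $\mathcal OA$-module $L(X)$ with $\mathcal OX^\uparrow\cong L(X)^G$. Its lines are indexed, $A$-equivariantly, by the triples $(t,V,\zeta)$, where $t$ is a $p'$-element of $G/G_1$ fixing $V\in X$ and $\zeta\in\Xi$.*

*Suppose that $\beta\in A$ fixes $(t,V,\zeta)$ and $(t,V_0,\zeta)$, with $V_0$ in either $\mathrm{Sim}(c)$ or $\mathrm{Wt}(c)$. Then the ratio of its eigenvalues on these two lines is $\chi_V(\beta)$, computed for $\alpha=t$.*

**Proof:** Let $\hat G_V$ be the $k^*$-group of pairs $(g,T)$, with $g\in\hat G$ fixing $V$ and $T\in\mathcal T_V(g)$, modulo the pairs $(n,n)$ for $n\in\hat N$. Scalars act on the first coordinate.

The maps $y\otimes v\mapsto yg\otimes T^{-1}v$ are the homogeneous units of the $G/N$-graded algebra $\mathrm{End}(\mathrm{Ind}\,V)^{\rm op}$. Factoring out the nilpotent ideal spanned by the homogeneous nonunits gives $k_*\hat G_V$. So the indecomposable summands of $\mathrm{Ind}\,V$ correspond to the simple $k_*\hat G_V$-modules. Nonconjugate modules $V$ give no common summand.

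Right multiplication by $\mathcal C$ embeds $\hat C$ as a normal subgroup of $\hat G_V$, by $zu^{-1}\mapsto(z,u)$, and sends $e$ to $\bar e$. The action of $(g,T)$ on $\hat C$ is conjugation by $g$, whatever $V$ is.

Repeat the construction for $\hat C\trianglelefteq\hat G_V$ and $\zeta\in\Xi$. We obtain a $k^*$-group $\hat G_{V,\zeta}$ of classes of triples $(g,T,T')$, where $T'$ intertwines $\zeta$ with its conjugate under $g$. Its $k^*$-quotient is the stabilizer of $(V,\zeta)$ in $G/G_1$. By Clifford's theorem, $X^\uparrow$ is the set of $G$-orbits on $\coprod_{V,\zeta}\mathrm{Sim}(\hat G_{V,\zeta})$. All these identifications commute with $A$.

Let $L(X)$ consist of the $\mathcal O$-valued functions satisfying $f(\lambda x)=\lambda f(x)$ on the elements of $\coprod\hat G_{V,\zeta}$ that lie over $p'$-elements. It has one line for each triple $(t,V,\zeta)$, and 2.1 gives $L(X)^G\cong\mathcal OX^\uparrow$.

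Finally, let $(g,T,T')$ lie over $t$. Write $\beta(g)=zg$ with $z\in\hat G_1$, and choose $u\in B^*$ acting as $z$. Then $\beta$ sends $T$ to $\lambda_V\,uT$ and $T'$ to $\lambda'\,\zeta(zu^{-1})T'$, for scalars $\lambda_V$ and $\lambda'$. The eigenvalue of $\beta$ on the line is $\lambda_V\lambda'$. Here $\lambda'$ does not depend on $V$, and $\lambda_V/\lambda_{V_0}=\chi_V(\beta)$ by definition. ∎

**Proposition 4.4.** *If $c$ is balanced, then $\mathcal O\,\mathrm{Sim}(c)^\uparrow\cong\mathcal O\,\mathrm{Wt}(c)^\uparrow$ as $\mathcal OA$-modules.*

**Proof:** Take $(U,\beta)$ in $A$ as in 2.4. For each $(t,\zeta)$ fixed by $U$ and $\beta$, the images of $t$, $U$, $\beta$ in $\Omega$ form a test. By Lemma 4.3 and (4.1.1), the lines with this $(t,\zeta)$ contribute equally to the species of $L(\mathrm{Sim}(c))$ and of $L(\mathrm{Wt}(c))$. So these two modules are isomorphic, and we take $G$-fixed points. ∎

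**Lemma 4.5.** *The $A$-sets $\mathrm{Sim}(c)^\uparrow$ and $\mathrm{Sim}(e)$ are isomorphic. The set $\mathrm{Wt}(c)^\uparrow$ consists of the indecomposable trivial source modules $W$ in $e$ having a vertex $R\le N$ such that $W(R)$ is semisimple over $N_{\hat N}(R)/R$. If $G/N$ is a $p'$-group, this set is $\mathrm{Wt}(e)$.*

**Proof:** The members of $\mathrm{Sim}(c)^\uparrow$ are the indecomposable projective modules of $k_*\hat Ge/J(B)k_*\hat Ge$. This algebra has the same simple modules as $k_*\hat Ge$.

Let $V$ be an indecomposable trivial source module, and $W$ an indecomposable summand of $\mathrm{Ind}\,V$. Then $W$ has trivial source and a vertex $R\le N$, and its restriction to $\hat N$ is a sum of conjugates of $V$. So $W(R)$ restricts to a nonzero sum of Brauer quotients of conjugates of $V$ with vertex $R$. This sum is semisimple exactly when $V$ is a weight. Conversely, every indecomposable trivial source module with a vertex in $N$ arises in this way.

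For the last assertion, an indecomposable module is simple if and only if it is semisimple over a normal subgroup of $p'$-index. ∎

## 5. Reduction of the question (W)

**Proposition 5.1.** *Let $d$ be a block of positive defect of $\hat S$, with $S$ nonabelian simple and $\mathrm{Out}(S)$ solvable. Suppose that* (W) *holds for the almost simple blocks covering $(d,\hat S)$ with $H/S$ a $p'$-group. Then $d$ is balanced.*

**Proof:** Fix a test $(\alpha,U,\beta)$ and a module $V_0$ as in (4.1.1). Let $\tilde K$ be the preimage of $K$ in $\mathrm{Aut}(\hat S)_d\le\mathrm{Aut}(S)$. The pairs $(\gamma,T)$, with $\gamma\in\tilde K$ and $T\in\mathcal T_{V_0}(\gamma)$, form a $k^*$-extension of $\tilde K$. It contains $\hat S$ as the normal subgroup of pairs $(s,s)$.

Choose a Hall $p'$-subgroup $H/S$ of the preimage of $\langle\alpha\rangle$ in $\tilde K/S$, and let $\hat H$ be the group of pairs over $H$. In the notation of 4.2 we have $H/H_1=\langle\alpha\rangle$. By the Frattini argument, $A_0=N_{\tilde K}(H)$ maps onto $K$.

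The group $M=\mathrm{Hom}(H/H_1,k^*)$ acts on $\hat H$ by $h\mapsto\mu(h)h$. This action commutes with $A_0$, since $\alpha$ is central in $K$. Let $A$ be the group of automorphisms generated by $A_0$ and $M$.

The map $(\gamma,T)u^{-1}\mapsto T/u\in k^*$ is an $A$-stable linear character $\zeta$ of $\hat C$. Since $H/S$ is a $p'$-group, $\zeta$ determines a central idempotent of $k_*\hat C$. Average a preimage in $\mathcal C$ over $H/S$, and raise it to a large power of $p$. This lifts the idempotent to a central idempotent $e$ of $k_*\hat Hd$. The lift is unique, so it is $A$-stable, and $\Xi=\{\zeta\}$.

By the hypothesis and Lemmas 4.3 and 4.5,
$$L(\mathrm{Sim}(d))^H\cong L(\mathrm{Wt}(d))^H$$
as $\mathcal OA$-modules. An element $\mu\in M$ acts on the line $(t,V,\zeta)$ by $\mu(t)^{-1}$. Moreover, $H$ acts trivially on each line with $t=\alpha$, because the corresponding group $\hat H_{V,\zeta}$ is abelian. Taking an $M$-isotypic component, we see that the sums of the lines with $t=\alpha$ are isomorphic $\mathcal OA_0$-modules.

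By Sylow's theorem and the Frattini argument, $(U,\beta)$ lifts to a pair in $A_0$ as in 2.4. By Lemma 4.3, equality of the species at this pair is (4.1.1). ∎

**Proposition 5.2.** *Let $\hat N$ be the central product of groups $\hat S_i$, with each $S_i$ nonabelian simple. If $c=\bigotimes_i d_i$, where each $d_i$ is balanced and has positive defect, then $c$ is balanced.*

**Proof:** Write $B=\bigotimes B_i$. An automorphism of $\hat N$ that is inner on $B$ fixes every $B$-module. In particular, it fixes a tensor product whose only nonprojective factor is the $i$-th, so it normalizes $\hat S_i$. It is then inner on $B_i$, by the Krull–Schmidt theorem for the $B_i$-bimodule $B$. Hence $\Omega$ permutes the factors, and the stabilizer of $i$ maps to the group $\Omega_i$ of $d_i$.

Fix a test. By 2.3.3, both sides of (4.1.1) factor over the orbits of $K$ on the indices, so we may assume that $K$ is transitive. Let $K_1$ be the stabilizer of the index $1$, and $r$ the length of the cycles of $\alpha$. Put $K'=K_1\langle\alpha\rangle$ and $m=|K:K'|$. The map $V=\bigotimes V_i\mapsto V_1$ identifies the $K$-fixed simple modules, or weights, of $c$ with the $K_1$-fixed ones of $d_1$.

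Choose a lift $\gamma$ of $\alpha$. An element of $\mathcal T_V(\gamma)$ is represented by a tensor product of maps $V_j\to V_{\alpha(j)}$. Composing these maps around each of the $m$ cycles identifies $\mathcal T_{V/V_0}(\alpha)$ with the tensor product of the sets $\mathcal T_{V_j/V_{0,j}}(\alpha^r)$, one for each cycle.

Changing $\gamma$ multiplies each composite by a unit independent of $V$. Changing the starting point of a cycle conjugates the composite by a power of $\alpha$. So the identification is compatible with $K$.

It follows that $\chi_V$ is tensor induced from the character $\chi'$ of $K'$ that extends $\chi_{V_1}$ and is trivial on $\alpha$. In other words, $\chi_V$ is $\chi'$ composed with the transfer. Now $\chi'$ extends to a character $\tilde\chi$ of the cyclic $p'$-group $K/U\langle\alpha\rangle$, so
$$\chi_V(\beta)=\tilde\chi(\beta^m).$$

The image of $K_1$ in this cyclic group has index the $p'$-part of $m$, so it is generated by $\beta^m$. Choose a $p'$-element $\beta_1\in K_1$ with the same image as $\beta^m$. Then
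$$K_1=\langle\alpha^r,\ U\cap K_1,\ \beta_1\rangle\qquad\text{and}\qquad\chi_V(\beta)=\chi_{V_1}(\beta_1).$$
Thus (4.1.1) for $c$ is (4.1.1) for $d_1$ and the image in $\Omega_1$ of the test $(\alpha^r,U\cap K_1,\beta_1)$. ∎

**5.3. Proof of Theorem 1.7.** We use induction on $|G|$, the case $G=1$ being trivial. Put $A=\mathrm{Aut}(\hat G)_b$. Let $N$ be a minimal nontrivial $A$-stable subgroup of $G$, and $c$ a block of $\hat N$ covered by $b$.

If $c$ is not $G$-stable, then $A=\mathrm{Inn}(\hat G)A_c$, and we conclude by 2.3.4 and induction. So assume that $c$ is $G$-stable. It is then $A$-stable, and we use 4.2 with $e=b$.

*Suppose first that $c$ has defect zero.* Then $k_*\hat Gc=B\otimes k_*\hat C$, where $\hat C$ extends $G/N$. The idempotent $b$ is also a block of $\hat C$, and the simple modules of the two blocks correspond. By induction, it suffices to match their weights $A$-equivariantly.

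The subgroup $Q$ of a weight of $b$ satisfies $Q\cap N=1$ and $\mathrm{Br}_Q(c)\ne0$. The subgroups with these properties and with a given image $\bar Q$ in $G/N$ are the defect groups of $c$ in the preimage of $\bar Q$. They exist for every $p$-subgroup $\bar Q$, and they form one $N$-class. Hence $N_G(Q)/C_N(Q)=N_{G/N}(\bar Q)$.

With $\varphi$ as in 2.5, the map $gu^{-1}\mapsto g\varphi(u)^{-1}$, for $g\in N_{\hat G}(Q)$, gives an isomorphism
$$B(Q)\otimes k_*N_{\hat C}(\bar Q)\cong k_*N_{\hat G}(Q)\,\mathrm{Br}_Q(c).$$
It commutes with the stabilizer of $Q$ in $A$, because $\varphi$ is a homomorphism lifting the action on $B(Q)$. It sends $\bar Q$ to $Q$, because $\varphi(Q)$ is a $p$-group of scalars. It sends $\mathrm{Br}_{\bar Q}(b)$ to $\mathrm{Br}_Q(b)$, because $\varphi$ extends $\mathrm{Br}_Q$. This matches the weights.

*Suppose now that $c$ has positive defect.* If $N$ is abelian, it is a $p$-group. Then $\mathrm{Sim}(c)=\mathrm{Wt}(c)=\{k\}$, and $c$ is balanced. Otherwise $N$ is a product of nonabelian simple groups permuted transitively by $A$. All factors of $c$ then have positive defect, and $c$ is balanced by Propositions 5.1 and 5.2. In both cases, Proposition 4.4 and Lemma 4.5 give
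$$\mathcal O\,\mathrm{Sim}(b)\cong\mathcal O\,\mathrm{Wt}(c)^\uparrow.\tag{5.3.1}$$

For a $p$-subgroup $R$ of $N$, put $\hat G_R=N_{\hat G}(R)/R$ and $\hat N_R=N_{\hat N}(R)/R$. Let $e_R$ be the image of $\mathrm{Br}_R(b)$ in $k_*\hat G_R$, multiplied by the sum of the blocks of defect zero of $\hat N_R$. By Lemma 4.5, the members of $\mathrm{Wt}(c)^\uparrow$ with vertex $R$ correspond to $\mathrm{Sim}(e_R)$.

Consider the weights $(Q,\psi)$ of $b$ with $Q\cap N=R$. For these, $N_G(Q)\le N_G(R)$. By transitivity of the Brauer homomorphisms, they are the weights $(Q/R,\psi)$ of $\hat G_R$ that belong to the image of $\mathrm{Br}_R(b)$ and satisfy $(Q/R)\cap N_R=1$.

Choose a defect group $D$ for such a weight of $\hat G_R$ as in 2.3.1. If $D\cap N_R\neq1$, then $Q/R$ centralizes a nontrivial element of this intersection, and that element lies in $Q/R$. So, for any weight of $\hat G_R$, the condition $(Q/R)\cap N_R=1$ is equivalent to $D\cap N_R=1$. By 2.3.2, the classes of weights of $b$ with $Q\cap N$ conjugate to $R$ therefore correspond to $\mathrm{Wt}(e_R)$.

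Since $c$ has positive defect, $e_1=0$. For $R\ne1$ we have $|G_R|<|G|$, so induction gives
$$\mathcal O\,\mathrm{Sim}(e_R)\cong\mathcal O\,\mathrm{Wt}(e_R)$$
as modules for the stabilizer of $R$ in $A$. Regard these as modules for the stabilizer of the $G$-class of $R$, with inner automorphisms acting trivially. Inducing to $A$ and summing over the $A$-classes of subgroups $R$ gives $\mathcal O\,\mathrm{Wt}(c)^\uparrow\cong\mathcal O\,\mathrm{Wt}(b)$. With (5.3.1), this is (W).

Every group to which we applied induction is a section of $G$, which proves the last assertion. ∎

**5.4.** The groups $H$ used in Proposition 5.1 are cyclic modulo the subgroup $H_1$ that acts on the block by inner automorphisms. To make $H/S$ itself cyclic, one would have to lift $\alpha$ to a generator of a cyclic subgroup of $\mathrm{Out}(S)$, and the other members of the test need not normalize that subgroup. A corresponding step is taken in [13, Proposition 4.9]. We have not been able to justify it for (W), and this accounts for the hypothesis of Theorem 1.7.

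## Abstract

We give a short proof of Puig's reduction theorem for his refinement of Alperin's Conjecture, by showing that its hypothesis fails for every prime. For the principal block of $PGL_3(q)$ in defining characteristic, with $q\ge13$, his inverse limit of Grothendieck groups has too large a rank. We then replace the limit by the permutation lattice on the weights, and reduce the corrected statement to central $k^*$-extensions of almost simple groups whose socle has $p'$-index.
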